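# The K-functional of Lorentz oscillation classes for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor 6 and with no assumption on the weights, the $K$-functional of two classes $S^p(w)$ defined by the oscillation $f^{**}-f^*$. The answer is a minimization over pairs of decreasing functions. We then characterize, for all finite exponents, the weights for which the Holmstedt-type formula of Gogatishvili, Neves, Pick and Turčinová holds. For exponents different from 1, we also characterize the weights for which monotone decompositions are nearly optimal, and we give a closed formula in that case.

## 1. Introduction

### Setting

Let $(R,\mu)$ be a nonatomic $\sigma$-finite measure space with $\mu(R)=\infty$. Finite measure is discussed at the end of Section 2. Let $\mathcal D$ be the cone of nonnegative, nonincreasing, right-continuous functions on $(0,\infty)$ that are integrable near $0$ and tend to $0$ at infinity. All functions $f$ on $R$ are assumed to satisfy $f^*\in\mathcal D$. We write $\chi_s=\chi_{(0,s)}$.

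For $0<p_0,p_1<\infty$ and weights $w_0,w_1\ge0$, the class $S^{p_i}(w_i)$ is defined by the finiteness of
$$\|f\|_i=\Big(\int_0^\infty (f^{**}-f^*)^{p_i}w_i\Big)^{1/p_i}.$$
These classes were introduced in [3]. In general they are neither linear spaces nor lattices. Put
$$K(f,t)=\inf\{\|f_0\|_0+t\|f_1\|_1: f=f_0+f_1\},$$
$$K^{\downarrow}(f,t)=\inf\{\|u\|_0+t\|v\|_1: u,v\in\mathcal D,\ u+v=f^*\}.$$
The second quantity is the cone $K$-functional of [5]. Both may be infinite. Set
$$\psi_i(s)=\Big(\int_s^\infty r^{-p_i}w_i(r)\,dr\Big)^{1/p_i},\qquad \varphi_i(s)=s\psi_i(s)=\|\chi_s\|_i,\qquad \theta=\frac{\psi_0}{\psi_1}.$$
Except in Theorem A(i) and Corollary 2, we assume $0<\psi_i<\infty$, so that $\theta$ is defined. Then $\psi_i$ is continuous, nonincreasing, and tends to $0$.

We call $\psi_i$ *doubling* if $\psi_i(s)\lesssim\psi_i(2s)$. The reverse $B_p$ condition $w_i\in RB_{p_i}$ means $\int_0^s w_i\lesssim\varphi_i(s)^{p_i}$. A function $a$ is *almost increasing* if $a(r)\lesssim a(s)$ for $r\le s$. Implicit constants depend only on the exponents and the weights.

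### Known results

Particular couples were treated in [7]. The strongest general results I know are due to Gogatishvili, Neves, Pick and Turčinová [6].

**(I)** [6, Theorem 1.2]. If $\psi_0,\psi_1$ are doubling and $w_0\in RB_{p_0}$, then $K\approx K^\downarrow$. The statement in [6] uses the $K$-functional of an associated couple of $\Lambda$-spaces, and the proof there shows that this is equivalent to $K^\downarrow$ whenever the $\psi_i$ are doubling.

**(II)** [6, Theorem 1.4]. If, in addition, $\psi_0(0+)=\psi_1(0+)=\infty$ and $\theta\psi_0^\varepsilon$ is almost increasing for some $\varepsilon>0$, then
$$K(f,\theta(s))\approx H(f,s):=\Big(\int_0^s(f^{**}-f^*)^{p_0}w_0\Big)^{1/p_0}+\theta(s)\Big(\int_s^\infty(f^{**}-f^*)^{p_1}w_1\Big)^{1/p_1}.\tag{H}$$

The later work of Martín [9] concerns normability and Banach hulls of oscillation classes. Ahmed, Fiorenza and Gogatishvili [1] studied Holmstedt's formula for limiting interpolation spaces with slowly varying weights. In that linear setting they found the distinction between equal and unequal exponents that reappears in (C1) below.

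### New results

Let $E_g(\lambda)=\int(|g|-\lambda)_+$. Write $g\prec h$ if $E_g(\lambda)\le E_h(\lambda)$ for all $\lambda\ge0$. This is the usual submajorization $g^{**}\le h^{**}$. Define
$$K^{\prec}(f,t)=\inf\{\|u\|_0+t\|v\|_1: u,v\in\mathcal D,\ f^*-u\prec v,\ f^*-v\prec u\},$$
$$K^{\triangle}(f,t)=\inf\{\|u\|_0+t\|v\|_1: u,v\in\mathcal D,\ |u-v|\le f^*\le u+v\}.$$

**Theorem A.**

(i) *For arbitrary weights, $K^\prec\le K\le 6K^\prec$.*

(ii) *If $\psi_0,\psi_1$ are doubling, then $K\approx K^\triangle$.*

For $p_0,p_1\ge1$ these are convex minimization problems, although the classes need not be linear. The proof of (i) uses pointwise estimates, so it also covers $p_i=\infty$ and any lattice quasi-norm of $f^{**}-f^*$. Example 1 shows that no general formula for $K$ can be monotone in $f^*$, $f^{**}$ and $f^{**}-f^*$, as (H) is.

To state the next result, let
$$\eta_i(s)=\begin{cases}\inf_{r\ge s}\varphi_i(r),&p_i\le1,\\[1mm] \Big(p_i'\int_s^\infty\varphi_i(r)^{-p_i'}\frac{dr}r\Big)^{-1/p_i'},&p_i>1,\end{cases}$$
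where $p'=p/(p-1)$, and $\eta_i=0$ if the integral diverges. For $L>1$, call $s$ *$L$-good for the index $i$* if
$$\varphi_i(s)\le L\big(\eta_i(s)-\eta_i(s/L)\big).$$
Lemma 4 shows that $w_i\in RB_{p_i}$ exactly when, for some $L$, every point is $L$-good for $i$. The following condition lets the index vary with the point.

**(G)** Both $\psi_i$ are doubling, and there is $L>1$ such that every $s>0$ is $L$-good for at least one index.

Put $F_f(s)=s(f^{**}(s)-f^*(s))$ and $s_k=\inf\{s:F_f(s)>2^k\}$, with $\inf\emptyset=\infty$ and $\psi_i(\infty)=0$. Define
$$M(f,t)=\inf\Big\{\lambda>0:\sum_{k\in\mathbb Z}\min\Big\{\Big(\frac{2^k\psi_0(s_k)}\lambda\Big)^{p_0},\Big(\frac{t2^k\psi_1(s_k)}\lambda\Big)^{p_1}\Big\}\le1\Big\}.$$

**Theorem B.** *If (G) holds, then $K\approx K^\downarrow\approx M$. For $p_0=p_1=p$ this becomes*
$$K(f,t)^p\approx\int_{\{\theta\le t\}}(f^{**}-f^*)^pw_0+t^p\int_{\{\theta>t\}}(f^{**}-f^*)^pw_1.\tag{1}$$
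*Conversely, if $p_0\ne1$, $p_1\neq1$, and $K\approx K^\downarrow$ or $K\approx M$, then (G) holds.*

No monotonicity of $\theta$ is required, and neither weight need satisfy a reverse $B_p$ condition (Example 2). When an exponent equals 1, I prove only the sufficiency of (G). Theorems A and C have no such exception.

**Theorem C.** *Formula (H) holds for all $f$ and $s$ if and only if both of the following conditions hold.*

**(C1)** *If $p_0=p_1$, then $\theta$ is almost increasing. If $p_0\ne p_1$, then $\theta\psi_0^\varepsilon$ is almost increasing for some $\varepsilon>0$.*

**(C2)** *If $p_0\ne1$, then $w_0\in RB_{p_0}$ and $\psi_1$ is doubling. If $p_0=1$, then $\varphi_0$ is almost increasing and, for some $c\in(0,1]$,*
$$\frac{\varphi_0(r)}{\varphi_0(s)}+\frac{\psi_1(s+r)}{\psi_1(s)}\ge c\qquad(0<r\le s).\tag{D}$$

This determines the role of each hypothesis in (II). The condition at $0$ is never needed. The exponent $\varepsilon$ is needed exactly when $p_0\ne p_1$. The reverse $B_p$ and doubling conditions are needed exactly when $p_0\ne1$.

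## 2. Preliminaries

We omit the index when discussing one weight, and put $d\nu=s^{-p}w(s)\,ds$. Thus $\nu(s,\infty)=\psi(s)^p$. By Fubini's theorem,
$$F_f(s)=E_f(f^*(s))=\int_{(0,s]}r\,d(-f^*)(r).\tag{2}$$
Hence $F_f$ is nondecreasing and right-continuous, $F_f(0+)=0$, and $u\mapsto F_u$ is additive on $\mathcal D$.

Conversely, suppose $F_f=G_0+G_1$ with $G_i$ nonnegative, nondecreasing and right-continuous. Then the functions $g_i(s)=\int_{(s,\infty)}r^{-1}dG_i(r)$ belong to $\mathcal D$, and satisfy $F_{g_i}=G_i$ and $g_0+g_1=f^*$.

We also have
$$\|f\|^p=\int F_f^p\,d\nu=\int\psi^p\,d(F_f^p),\qquad F_f(s)\psi(s)\le\|f\|.\tag{3}$$
By the layer-cake formula, an inequality between integrals of $G^p$, for nondecreasing $G\ge0$, need only be checked on indicators of rays. For example, doubling gives $\|G(2\,\cdot)\|_{L^p(\nu)}\lesssim\|G\|_{L^p(\nu)}$. We use freely the inequality $(f+g)^*(r+s)\le f^*(r)+g^*(s)$.

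Ryff's theorem [2, Chapter 2, Corollary 7.6] states that if $f^*(\infty)=0$, there is a measure-preserving map $\sigma:\{f\ne0\}\to\{f^*>0\}$ with $|f|=f^*\circ\sigma$ a.e. on $\{f\neq0\}$. If $m=\mu\{f\ne0\}$ is finite, extend $\sigma$ by a measure-preserving map from $\{f=0\}$ to $(m,\infty)$. Such a map exists by the same theorem, applied to a positive integrable function on $\{f=0\}$.

Composing with $\sigma$ and multiplying by $\operatorname{sgn}f$, with $\operatorname{sgn}0=1$, transfers any decomposition of $f^*$ to a decomposition of $f$ with equimeasurable summands. The summands are set to zero where $\sigma$ is undefined. In particular $K\le K^\downarrow$. When testing inequalities, we identify $g\in\mathcal D$ with a function on $R$ whose rearrangement is $g$.

If $\mu(R)<\infty$, we still have $K\le K^\downarrow$, and enlarging the measure space can only decrease $K$. So the sufficiency parts of Theorems B and C also hold for finite measure.

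## 3. Proof of Theorem A

The main step is a construction. We add cancelling terms to the two summands in places where $f$ is small, so that their rearrangements are controlled from below as well as from above.

**Lemma 1.** *Let $f,u,v\in\mathcal D$ satisfy $f-u\prec v$ and $f-v\prec u$. Then $f=f_0+f_1$ on $(0,\infty)$, where $f_i^*\in\mathcal D$, $F_{f_0}\le6F_u$ and $F_{f_1}\le6F_v$.*

*Proof.* Let $W=\min(u,v)$. Partition $\{W>0\}$ into countably many bounded intervals $I_n$ with $c_n=\inf_{I_n}W>0$. Since $f+u+v\to0$ at infinity, we can inductively choose pairwise disjoint translates
$$J_{n,j,i}=I_n+\tau_{n,j,i}\qquad(j\ge0,\ i\in\{0,1\})$$
such that $f+u+v\le2^{-j-1}c_n$ on $J_{n,j,i}$. Let $Z$ be their union. Define $h$ on $Z$ by $h(x+\tau_{n,j,i})=2^{-j}W(x)$ for $x\in I_n$. Then $f+u+v\le h/2$ on $Z$. Set
$$(f_0,f_1)=\begin{cases}(h,\ f-h)&\text{on }J_{n,j,0},\\ (f-h,\ h)&\text{on }J_{n,j,1},\\ (u,\ f-u)&\text{on }\{u\ge v\}\setminus Z,\\ (f-v,\ v)&\text{on }\{u<v\}\setminus Z.\end{cases}$$
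On $Z$ we have $\max(u,v)\le h/2\le|f_i|\le h$ for both $i$.

*Upper estimate.* Since $E_{2^{-j}W}\le2^{-j}E_W$, we have $E_h\le4E_W$. Therefore
$$E_{f_0}\le E_u+E_{f-v}+E_h\le6E_u.$$
In particular $E_{f_0}(\lambda)<\infty$ for all $\lambda>0$, so $f_0^*\in\mathcal D$.

*Lower estimate.* Fix $\lambda>0$. We have $|f_0|>\lambda$ on $\{u>\lambda,\ u\ge v\}$, both on and off $Z$.

For $x\in I_n$ with $W(x)>\lambda$, choose $j\ge0$ with $\lambda<2^{-j}W(x)\le2\lambda$, and put $y=x+\tau_{n,j,0}$. Then $f_0(y)>\lambda$, while $u(y)\le h(y)/2\le\lambda$. The map $x\mapsto y$ is injective and is a translation on each of countably many measurable pieces. Its image therefore has measure $|\{W>\lambda\}|$ and is disjoint from $\{u>\lambda\}$. Hence
$$|\{|f_0|>\lambda\}|\ge|\{u>\lambda,\ u\ge v\}|+|\{W>\lambda\}|\ge|\{u>\lambda\}|.$$
Thus $f_0^*\ge u$, and (2) gives
$$F_{f_0}(s)=E_{f_0}(f_0^*(s))\le E_{f_0}(u(s))\le6E_u(u(s))=6F_u(s).$$
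The argument for $f_1$ is the same, using $\{v>\lambda,\ u<v\}$ and the intervals $J_{n,j,1}$. ∎

*Proof of (i).* Lemma 1 gives $K\le6K^\prec$. The other inequality follows from the Lorentz–Shimogaki relation $f^*-g^*\prec f-g$ [8], whose proof we recall. With $\mu_f$ the distribution function of $|f|$,
$$\int(|f|-|g|-\lambda)_+\,d\mu=\int_0^\infty\mu\{|f|>y+\lambda,\ |g|\le y\}\,dy\ge\int_0^\infty\big(\mu_f(y+\lambda)-\mu_g(y)\big)_+dy.$$
The last integral equals $\int(f^*-g^*-\lambda)_+$. Interchanging $f$ and $g$ and adding proves the relation. So if $f=f_0+f_1$, the pair $(f_0^*,f_1^*)$ is admissible for $K^\prec$. ∎

*Proof of (ii).* The inequalities $|u-v|\le f^*\le u+v$ are equivalent to $|f^*-u|\le v$ and $|f^*-v|\le u$. Hence, for all weights,
$$K\le6K^\triangle.\tag{4}$$
Conversely, let $f=f_0+f_1$, $U=f_0^*(\cdot/2)$ and $V=f_1^*(\cdot/2)$, so that $f^*\le U+V$. Put
$$u=\min(U,f^*+V),\qquad v=\min(V,f^*+U).$$
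These functions belong to $\mathcal D$. Where $|U-V|\le f^*$ we have $(u,v)=(U,V)$. Elsewhere $(u,v)$ is $(f^*+V,V)$ or $(U,f^*+U)$. In each case $|u-v|\le f^*\le u+v$.

Since $f_0^*(2s)\le f^*(s)+f_1^*(s)$, we have $f_0^*(2s)\le u(s)\le U(s)$. Therefore
$$F_u(s)\le E_U(f_0^*(2s))=2F_{f_0}(2s).$$
Doubling gives $\|u\|_0\lesssim\|f_0\|_0$, and likewise $\|v\|_1\lesssim\|f_1\|_1$. ∎

**Corollary 2.** *For every $p$ and $w$, the linear span of $S=S^p(w)$ is*
$$S+S=\{f:\ f^*\le u\text{ for some }u\in\mathcal D\text{ with }\|u\|<\infty\}.$$

*Proof.* The set on the right contains $S$. It is linear, because $g=u(\cdot/2)+v(\cdot/2)$ satisfies $F_g\le2F_u+2F_v$. It lies in $S+S$ by (4), applied with the pair $(u,u)$. ∎

## 4. Monotone decompositions

We compute $K^\downarrow$ by the standard discretization into level sets. For $K$-functionals of $\Lambda$-spaces, compare [4].

**Proposition 3.** *We always have $K^\downarrow\approx M$. If $p_0=p_1=p$, then $M^p$ is equivalent to the right side of (1).*

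*Proof.* Put $a_k=2^k\psi_0(s_k)$, $b_k=t2^k\psi_1(s_k)$, and
$$\Pi=\inf_{A\subset\mathbb Z}\big(\|a1_A\|_{\ell^{p_0}}+\|b1_{A^c}\|_{\ell^{p_1}}\big).$$
We use the relation $G^p\approx\sum_k2^{kp}1_{\{G>2^k\}}$ for $G\ge0$.

Suppose $f^*=u+v$ with $u,v\in\mathcal D$. The ray $\{F_f>2^k\}$ lies in the union of the rays $\{F_u>2^{k-1}\}$ and $\{F_v>2^{k-1}\}$, hence in one of them. Let $A$ consist of those $k$ for which it lies in the first. This gives $\Pi\lesssim\|u\|_0+t\|v\|_1$.

Conversely, given $A$, put $G_0=\sum_{k\in A}\min\{(F_f-2^k)_+,2^k\}$, and define $G_1$ in the same way from $A^c$. These are nondecreasing 1-Lipschitz functions of $F_f$, and their sum is $F_f$. Moreover $G_0\le2\sup_{k\in A}2^k1_{\{F_f>2^k\}}$, and similarly for $G_1$. Thus $K^\downarrow\le2\Pi$.

If $\lambda$ is admissible for $M$, choosing $A$ according to the smaller term gives $\Pi\le2\lambda$. If $\lambda>\Pi$, the sum defining $M$ is at most 2, so $M\le2^{1/\min(p_0,p_1)}\lambda$. Hence $K^\downarrow\approx\Pi\approx M$.

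For equal exponents, let $m=\min(\psi_0^p,t^p\psi_1^p)$. This function is locally absolutely continuous and tends to 0, so
$$M^p=\sum_k2^{kp}m(s_k)\approx\int_0^\infty F_f^p\,(-m').$$
Finally, $-m'(s)=s^{-p}\big(w_01_{\{\theta\le t\}}+t^pw_11_{\{\theta>t\}}\big)(s)$ almost everywhere. ∎

## 5. Four lemmas on a single weight

The function $\eta$ is nondecreasing. Since $\varphi(r)\le(r/s)\varphi(s)$ for $r\ge s$, we have $\eta\le\varphi$ and, when $p>1$,
$$p'\int_s^{2s}\varphi(r)^{-p'}\frac{dr}r\ge\tfrac12\varphi(s)^{-p'}.\tag{5}$$
An $L$-good point remains good when $L$ is increased. It satisfies
$$\varphi(s)\le L\eta(s),\qquad \eta(s/L)\le(1-1/L)\,\eta(s).\tag{6}$$

**Lemma 4.** *The following are equivalent: (a) $w\in RB_p$; (b) $s^{-\varepsilon}\varphi(s)$ is almost increasing for some $\varepsilon>0$; (c) for some $L$, every point is $L$-good. They imply that $\psi$ is doubling.*

*Proof.* By Fubini's theorem, $A(s):=p\int_0^s\varphi(r)^p\frac{dr}r=\int_0^sw+\varphi(s)^p$. So (a) says that $A\approx\varphi^p=sA'/p$. In that case $s^{-\delta}A(s)$ increases for some $\delta>0$, which gives (b). Conversely, (b) gives (a) by integration.

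Under (b) we have $\eta\approx\varphi$ and $\eta(s/L)\lesssim L^{-\varepsilon}\varphi(s)$, which gives (c) for large $L$. Iterating (6) shows that (c) implies (b). Finally, (b) gives $\varphi(s)\lesssim\varphi(2s)$, so $\psi$ is doubling. ∎

A *step function* will mean a finite nonnegative combination of the functions $\chi_r$.

**Lemma 5.** *For $s,\varepsilon>0$ there is a step function $g$ with $g=1$ on $(0,s)$ and $\|g\|\le4\eta(s)+\varepsilon$.*

*Proof.* For $p\le1$, take $g=\chi_r$ with a suitable $r\ge s$.

For $p>1$, choose $s=r_0<r_1<\cdots$ with $\psi(r_m)=2^{-m}\psi(s)$. Then $r_m\to\infty$ and
$$\eta(s)^{-p'}\le\sum_m\big(r_m\psi(r_{m+1})\big)^{-p'}=2^{p'}\sum_m\varphi(r_m)^{-p'}.$$
For $g=\sum_ja_j\chi_{r_j}$, Young's convolution inequality gives
$$\|g\|^p\le\sum_m\Big(\sum_{j\le m}2^{j-m}a_j\varphi(r_j)\Big)^p\le2^p\sum_j\big(a_j\varphi(r_j)\big)^p.$$
Take $a_j$ proportional to $\varphi(r_j)^{-p'}$ for $j\le n$ and zero otherwise, with sum 1. Then $\|g\|\le2\big(\sum_{j\le n}\varphi(r_j)^{-p'}\big)^{-1/p'}$, and it suffices to take $n$ large. ∎

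**Lemma 6.** *Let $p\ne1$ and $\rho_N(s)=N^{1/p-1}\min_{1\le j\le N}\varphi(2^{-j}s)$.*

(a) *If $g=\sum_{j=1}^Na_j\chi_{2^{-j}s}$ with $0\le a_j\le1/N$ and $\sum a_j\ge1/2$, then $\|g\|\ge c_p\,\rho_N(s)$, where $c_p>0$ depends only on $p$.*

(b) *Given $A>0$, for every sufficiently large $N$ there is $L$ such that every $s$ with $\rho_N(s)\le A\eta(s)$ is $L$-good.*

*Proof.* (a) At least $N/4$ indices satisfy $a_j\ge1/(4N)$. At each corresponding point $x=2^{-j}s$, we have $F_g(x-)\le x/N$, and $F_g$ jumps by at least $x/(4N)$. So $F_g^p$ jumps by at least $(1-(4/5)^p)(x/4N)^p$. Now apply (3).

(b) Let $x$ be a point $2^{-j}s$ at which the minimum is attained, and put $B=AN^{1-1/p}$. Then $\varphi(x)\le B\eta(s)$, and so $0<\varphi(s)\le2^NB\eta(s)$.

If $p<1$, then $B\le1/2$ for large $N$, and $\eta(x)\le\eta(s)/2$. If $p>1$, then $2x\le s$ and (5) give
$$\eta(x)^{-p'}\ge\big(1+\tfrac12B^{-p'}\big)\eta(s)^{-p'}.$$
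In both cases $\eta(2^{-N}s)\le\eta(x)\le\kappa\eta(s)$, with $\kappa<1$ independent of $s$. Take $L=2^N\max\{1,B/(1-\kappa)\}$. ∎

Write $\Delta_ku=u(2^k)-u(2^{k+1})$.

**Lemma 7.** *Let $\psi$ be doubling, and let $\Gamma\subset\mathbb Z$ be such that $2^k$ is $L$-good for all $k\in\Gamma$. If $u,g\in\mathcal D$ satisfy*
$$\Delta_kg\le\Delta_ku+2u(2^k)1_\Gamma(k)\qquad(k\in\mathbb Z),$$
*then $\|g\|\le C\|u\|$, where $C$ depends only on $p$, $L$ and the doubling constant.*

*Proof.* Choose an integer $l$ with $2^l\ge L$. By (6), $\varphi(2^k)^p\lesssim\eta(2^k)^p-\eta(2^{k-l})^p$ for $k\in\Gamma$. Telescoping gives
$$\sum_{k\in\Gamma,\ 2^k\le y}\varphi(2^k)^p\lesssim\eta(y)^p.\tag{7}$$
Let $\gamma(x)$ be the largest $2^k\le x$ with $k\in\Gamma$, or $0$ if there is none. We have $\sum_{2^k\le x}2^k\Delta_ku\le F_u(2x)$ and $\sum_{2^k\le x}2^k(u(2^k)-u(x))\le2F_u(x)$. Hence
$$F_g(x)\le\sum_{2^k\le x}2^{k+1}\Delta_kg\le10F_u(2x)+8\gamma(x)u(x).$$
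By doubling, it remains to prove $\int(\gamma u)^p\,d\nu\lesssim\|u\|^p$. We may assume $\Gamma\ne\emptyset$.

*Case $p>1$.* The discrete form of Muckenhoupt's Hardy inequality [10] states that, for $\alpha_k,x_j\ge0$ and $\beta_j>0$,
$$\sum_k\alpha_k\Big(\sum_{j\ge k}x_j\Big)^p\le C_p\,\sup_n\Big[\Big(\sum_{k\le n}\alpha_k\Big)\Big(\sum_{j\ge n}\beta_j^{-p'}\Big)^{p/p'}\Big]\sum_j(\beta_jx_j)^p.$$
Take $\alpha_k=\varphi(2^k)^p1_\Gamma(k)$, $\beta_j=\varphi(2^j)$ and $x_j=\Delta_ju$. The supremum is bounded by (5) and (7). Using doubling and (3), we obtain
$$\begin{aligned}\int(\gamma u)^pd\nu&\le\sum_{k\in\Gamma}\varphi(2^k)^pu(2^k)^p\lesssim\sum_j\big(\varphi(2^j)\Delta_ju\big)^p\\&\lesssim\sum_j\psi(2^{j+1})^p\big(F_u(2^{j+1})^p-F_u(2^j)^p\big)\le\|u\|^p.\end{aligned}$$

*Case $p\le1$.* By (2), $u(x)\le\sum_{j\ge0}F_u(2^{j+1}x)/(2^jx)$. Subadditivity of the $p$-th power gives
$$u(x)^p\lesssim\int\max(x,y)^{-p}\,d(F_u^p)(y).$$
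By (7) and $\gamma(x)\le x$,
$$\int\frac{\gamma(x)^p}{\max(x,y)^p}\,d\nu(x)\le y^{-p}\sum_{k\in\Gamma,\ 2^k\le y}\varphi(2^k)^p+\psi(y)^p\lesssim\psi(y)^p.$$
Fubini's theorem and (3) finish the proof. ∎

## 6. Proof of Theorem B

By Proposition 3, it suffices to compare $K$ with $K^\downarrow$.

**Sufficiency.** Assume (G). Write $\mathbb Z=\Gamma_0\cup\Gamma_1$, where $2^k$ is $L$-good for $i$ when $k\in\Gamma_i$. Let $u,v\in\mathcal D$ satisfy $|u-v|\le f^*\le u+v$. Using the upper bound at $2^k$ and the lower bound at $2^{k+1}$, we get
$$\Delta_kf^*\le\Delta_ku+\Delta_kv+2\min(u,v)(2^{k+1})\le\alpha_k+\beta_k,$$
where $\alpha_k=\Delta_ku+2u(2^k)1_{\Gamma_0}(k)$ and $\beta_k=\Delta_kv+2v(2^k)1_{\Gamma_1}(k)$.

On each interval $(2^k,2^{k+1}]$, split the measure $-df^*$ in the ratio $\alpha_k:\beta_k$. This gives $f^*=g_0+g_1$ with $g_i\in\mathcal D$, $\Delta_kg_0\le\alpha_k$ and $\Delta_kg_1\le\beta_k$. By Lemma 7, $\|g_0\|_0\lesssim\|u\|_0$ and $\|g_1\|_1\lesssim\|v\|_1$. Hence $K^\downarrow\lesssim K^\triangle\lesssim K$ by Theorem A(ii).

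**Necessity.** We first record a lemma that is also used for Theorem C.

**Lemma 8.** *If $K(\chi_s,\theta(s))\gtrsim\varphi_0(s)$ for all $s$, then (D) holds. If moreover every point is $L$-good for at least one index, then $\psi_1$ is doubling.*

*Proof.* The decomposition $\chi_s=-\chi_{[s,s+r)}+\chi_{s+r}$ gives $\varphi_0(s)\lesssim\varphi_0(r)+\theta(s)\varphi_1(s+r)$. For $r\le s$ this is (D).

Choose $m$ with $L(1-1/L)^m\le c/2$, and put $\delta=L^{-m}$. Consider the points $L^{-j}s$, $0\le j\le m$. If one of them, say $x$, is good for the index 1, then
$$\delta s\psi_1(s)\le\varphi_1(x)\le L\eta_1(2s)\le2Ls\psi_1(2s).$$
Otherwise all are good for the index 0, and (6) gives $\varphi_0(\delta s)\le(c/2)\varphi_0(s)$. Then (D) gives $\psi_1((1+\delta)s)\ge(c/2)\psi_1(s)$. In either case $\psi_1((1+\delta)s)\gtrsim\psi_1(s)$, and iteration proves doubling. ∎

Now suppose $p_0,p_1\ne1$ and $K^\downarrow\lesssim K$. Fix $s$, $N$ and $\varepsilon$, and put
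$$h_{N,s}=\frac1N\sum_{j=1}^N\chi_{2^{-j}s}.$$
Let $u_i$ be the function given by Lemma 5 for the index $i$, and let $f=h_{N,s}+\max(u_0,u_1)$. Since $h_{N,s}\le\min(u_0,u_1)$, the pair $(u_0,u_1)$ is admissible for $K^\triangle(f,t)$.

Apply (4) with $t=\|u_0\|_0/\|u_1\|_1$. We obtain $f=g_0+g_1$ with $g_i\in\mathcal D$ and $\|g_i\|_i\le C\|u_i\|_i$, where $C$ is independent of $s,N,\varepsilon$.

Restricting the measures $-dg_i$ to $(0,s)$ does not increase $F_{g_i}$, and it yields a decomposition of $h_{N,s}$ in $\mathcal D$. One of the two pieces satisfies the hypothesis of Lemma 6(a). Thus $\rho_{N,i}(s)\le A(\eta_i(s)+\varepsilon)$ for some $i$, with $A$ independent of $s,N,\varepsilon$. Letting $\varepsilon\to0$, we get $\rho_{N,i}(s)\le A\eta_i(s)$ for some $i$. Now fix $N$ large. By Lemma 6(b), there is $L$ such that every point is $L$-good for some index.

Finally, $K^\downarrow(\chi_s,\theta(s))=\varphi_0(s)$, since the only decompositions of $\chi_s$ in $\mathcal D$ are into multiples of $\chi_s$. Lemma 8 shows that $\psi_1$ is doubling. The relation $K\approx K^\downarrow$ is unchanged when the indices are interchanged, so $\psi_0$ is doubling too. ∎

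## 7. Proof of Theorem C

### Necessity of (C1)

Assume (H). Let $f$ be a step function whose jumps lie in $[r,s]$. Then $H(f,r)=\theta(r)\|f\|_1$ and $H(f,s)\approx\|f\|_0$. Since $K(f,t)\le\min(\|f\|_0,t\|f\|_1)$, we get
$$\theta(r)\|f\|_1\lesssim\|f\|_0\lesssim\theta(s)\|f\|_1.\tag{8}$$
Taking $f=\chi_s$ shows that $\theta$ is almost increasing.

Suppose $p_0\ne p_1$ and $\psi_0(r)\ge2^N\psi_0(s)$. Choose $r_j\in[r,s]$ with $\psi_0(r_j)=2^{-j}\psi_0(r)$ for $1\le j\le N$. Let $f$ be the step function with jumps at these points and $F_f(r_j)=1/\psi_0(r_j)$. By (3),
$$\|f\|_0\approx N^{1/p_0},\qquad \|f\|_1^{p_1}\approx\sum_{j=1}^N\theta(r_j)^{-p_1}.$$
Since $\theta(r)\lesssim\theta(r_j)\lesssim\theta(s)$, the two inequalities in (8) give
$$\theta(s)/\theta(r)\gtrsim N^{|1/p_0-1/p_1|}.$$
So for one large $N$ we have $\theta(s)\ge2\theta(r)$ whenever $\psi_0(r)\ge2^N\psi_0(s)$. By iteration and the continuity of $\psi_0$, the function $\theta\psi_0^{1/N}$ is almost increasing.

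### Necessity of (C2)

Let $h\le\chi_s$ be a step function, and let $g$ be given by Lemma 5 for the index 0. The pair $(g,g)$ is admissible for $K^\triangle(h,t)$. The jumps of $g$ lie in $[s,\infty)$, so (H), (4) and (8) give
$$\|h\|_0\approx H(h,s)\lesssim\|g\|_0+\theta(s)\|g\|_1\lesssim\|g\|_0.$$
Hence $\|h\|_0\lesssim\eta_0(s)$.

If $p_0=1$, the choice $h=\chi_s$ shows that $\varphi_0$ is almost increasing. If $p_0\ne1$, the choice $h=h_{N,s}$ and Lemma 6 show that, for some $L$, every point is $L$-good for the index 0. Then $w_0\in RB_{p_0}$ by Lemma 4. Since $H(\chi_s,s)=\varphi_0(s)$, Lemma 8 gives the rest of (C2) in both cases.

### Sufficiency

**Step 1: (C1) implies $H(f,s)\approx K^\downarrow(f,\theta(s))$.**

Split $F_f=\min(F_f,F_f(s))+(F_f-F_f(s))_+$. The quantity $F_f(s)\psi_0(s)=\theta(s)F_f(s)\psi_1(s)$ is at most the second term of $H$. This gives $K^\downarrow(f,\theta(s))\lesssim H(f,s)$.

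For the converse, it suffices to show that every nondecreasing $G\ge0$ satisfies
$$\|G\chi_{(0,s)}\|_{L^{p_0}(\nu_0)}\lesssim\theta(s)\|G\|_{L^{p_1}(\nu_1)},\qquad \theta(s)\|G\chi_{(s,\infty)}\|_{L^{p_1}(\nu_1)}\lesssim\|G\|_{L^{p_0}(\nu_0)}.\tag{9}$$
If $p_0=p_1$, test on indicators of rays and use that $\theta$ is almost increasing.

If $p_0\ne p_1$, we argue as in [1]. Condition (C1) gives
$$\frac{\psi_1(s)}{\psi_1(x)}\lesssim\Big(\frac{\psi_0(s)}{\psi_0(x)}\Big)^{1+\varepsilon}\quad(x<s),\qquad \frac{\psi_0(s)}{\psi_0(x)}\lesssim\Big(\frac{\psi_1(s)}{\psi_1(x)}\Big)^{1/(1+\varepsilon)}\quad(x>s).$$
Integrating with respect to $d\nu_i=-d(\psi_i^{p_i})$ yields
$$\|\chi_{(0,s)}/\psi_1\|_{L^{p_0}(\nu_0)}\lesssim\theta(s),\qquad \|\chi_{(s,\infty)}/\psi_0\|_{L^{p_1}(\nu_1)}\lesssim1/\theta(s).\tag{10}$$
Since $G\le\|G\|_{L^{p_i}(\nu_i)}/\psi_i$, this proves (9).

**Step 2: $p_0\ne1$.** By Lemma 4, (C2) implies (G). Theorem B and Step 1 give (H).

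**Step 3: a truncation estimate for $p_0=1$.** Now
$$\|g\|_0=\int\varphi_0\,d(-g)=\int_0^\infty\varphi_0(|\{g>\lambda\}|)\,d\lambda\qquad(g\in\mathcal D),$$
with $\varphi_0(0)=0$. This functional is additive on $\mathcal D$ and satisfies $\|g(\cdot/2)\|_0\le2\|g\|_0$. Since $\varphi_0$ is almost increasing, $g\le h$ in $\mathcal D$ implies $\|g\|_0\lesssim\|h\|_0$. In particular $g(r)\varphi_0(r)\lesssim\|g\|_0$.

For $x>0$ let
$$\hat x=\max\{y\le2x:\psi_1(y)\ge(c/2)\psi_1(x)\},\qquad r=\hat x-x\in(0,x].$$
The map $x\mapsto\hat x$ is nondecreasing. Either $r=x$, or $\psi_1(\hat x)=(c/2)\psi_1(x)$ and we can apply (D). In both cases
$$\varphi_0(r)\ge(c/2)\varphi_0(x),\qquad \theta(\hat x)\le(2/c)\theta(x).\tag{11}$$

Let $f=f_0+f_1$, $u=f_0^*$ and $v=f_1^*$. We have $f^*\le u(\cdot/2)+v(\cdot/2)$ and $f^*(x)\ge v(\hat x)-u(r)$. Therefore
$$(f^*-f^*(x))_+\le u(\cdot/2)+u(r)\chi_x+\big(v(\cdot/2)-v(\hat x)\big)_+.\tag{12}$$
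Define
$$P_f(x)=\|(f^*-f^*(x))_+\|_0=\int_{(0,x]}\varphi_0\,d(-f^*)=\int_0^xF_f\,d\nu_0+F_f(x)\psi_0(x).$$
From (11) and (12) we obtain
$$P_f(x)\lesssim\|u\|_0+P_v(\hat x).\tag{13}$$
By Step 1 and $K\le K^\downarrow$, it remains to show $H(f,s)\lesssim\|u\|_0+\theta(s)\|v\|_1$.

**Step 4: $p_0=p_1=1$.** Put $Q_f(\tau)=\int_{\{\theta\le\tau\}}\varphi_0\,d(-f^*)$. If $\theta(x)\le\tau$, then $\theta\le C\tau$ on $(0,\hat x]$, by (C1) and (11). So (13) gives
$$Q_f(\tau)\le\sup_{\theta(x)\le\tau}P_f(x)\lesssim\|u\|_0+Q_v(C\tau),$$
where an empty supremum is 0. Integrate with respect to the probability measure $t\tau^{-2}d\tau$ on $(t,\infty)$. By Fubini's theorem and $\varphi_0/\theta=\varphi_1$,
$$\int\min(\varphi_0,t\varphi_1)\,d(-f^*)\lesssim\|u\|_0+t\|v\|_1.$$
Splitting $-df^*$ along the set $\{\theta\le t\}$ shows that the left side is at least $K^\downarrow(f,t)$. Step 1 with $t=\theta(s)$ completes this case.

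**Step 5: $p_0=1\ne p_1$.** The first term of $H(f,s)$ is at most $P_f(s)$. By (13), (9), (3) and (11),
$$P_f(s)\lesssim\|u\|_0+\theta(\hat s)\|v\|_1\lesssim\|u\|_0+\theta(s)\|v\|_1.$$
For the second term, integrate (12) over $(0,x)$ and use (3) and (11):
$$F_f(x)\le2F_u(x)+2xu(x)+xu(r)+2F_v(\hat x)\lesssim\frac{\|u\|_0}{\psi_0(x)}+F_v(\hat x).$$
By (10), the first summand on the right contributes at most $C\|u\|_0$ to $H(f,s)$. For the other summand, $\hat x\ge y$ implies $\psi_1(x)\le(2/c)\psi_1(y)$. Thus $\nu_1\{x:\hat x\ge y\}\le(2/c)^{p_1}\psi_1(y)^{p_1}$, and testing on rays gives
$$\Big(\int F_v(\hat x)^{p_1}d\nu_1(x)\Big)^{1/p_1}\le\frac2c\|v\|_1.$$
This proves the required estimate and completes the proof of Theorem C. ∎

## 8. Examples

Any positive, locally absolutely continuous $\psi$ decreasing to 0 arises from the weight $w=-s^p(\psi^p)'$. So we may specify $\psi$ or $\varphi$ in place of $w$.

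**Example 1: no monotone formula exists in general.** Let $p_0=p_1=1$, $\varphi_0(s)=\max(s^{-1},s^{1/2})$ and $\varphi_1(s)=s^{-2}$. All hypotheses of (II) hold except $w_0\in RB_1$. For $t>1$ put
$$f=\chi_{1/t},\qquad g=\chi_{1/t}+\chi_t.$$
Then $f^*\le g^*$, $f^{**}\le g^{**}$ and $f^{**}-f^*\le g^{**}-g^*$. The pair $(\chi_1,\chi_t)$ is admissible for $K^\triangle(g,t)$, so $K(g,t)\le12$.

If $(u,v)$ is admissible for $K^\triangle(f,t)$, then $u=v$ on $[1/t,\infty)$ and $u+v\ge1$ on $(0,1/t)$. If $u(1/t)\ge1/4$, then
$$\|u\|_0+t\|v\|_1\ge\tfrac14\inf(\varphi_0+t\varphi_1)\ge\tfrac14t^{1/5}.$$
Otherwise $u+v$ jumps by at least $1/2$ at $1/t$, and $\|u\|_0+t\|v\|_1\ge t/2$. By Theorem A(ii), $K(f,t)\gtrsim t^{1/5}$, while $K(g,t)$ stays bounded.

**Example 2: (G) holds although neither weight satisfies a reverse $B_p$ condition.** Take any exponents, and let $\varphi_i(2^x)=2^{a_i(x)}$. Here $a_i$ is continuous, has slope 0 on the intervals $[4^n,4^n+n]$ with $n\ge1$ and $n\equiv i\pmod2$, and has slope $1/2$ elsewhere. Both $\psi_i$ are doubling. By Lemma 4, $w_i\notin RB_{p_i}$ for both $i$. Moreover, neither $\theta$ nor $1/\theta$ is almost increasing.

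The sets $U_i=\bigcup_{n\ge1,\,n\equiv i}[4^n/2,\,2\cdot4^n)$ are disjoint. If $x\notin U_i$, the flat intervals of $a_i$ occupy at most half of any interval with endpoint $x$. So $|a_i(y)-a_i(x)|\ge|y-x|/4$ for all $y$. At $s=2^x$ this gives $\eta_i(s)\approx\varphi_i(s)$ and $\eta_i(s/L)\le L^{-1/4}\varphi_i(s)$, uniformly in $x$. Hence (G) holds and Theorem B applies.

**Example 3: (H) holds with neither a reverse $B_p$ condition nor doubling.** Let $p_0=1$ and $w_0(s)=1/s$. Then $\varphi_0=1$, $\|f\|_0=\|f\|_\infty$, and (C2) holds for every $w_1$. Take $w_1(s)=s^{-2}e^{-s}$ and any $p_1$. The function
$$s\,\varphi_1(s)^{p_1}=\int_1^\infty y^{-p_1-2}e^{-sy}\,dy$$
decreases, so (C1) holds. By Theorem C, formula (H) is valid, although $w_0\notin RB_1$ and $\psi_1$ is not doubling.
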